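\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.32cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathfrak{C}}

\begin{document}
\title[The distribution of $d_3$ beyond the exponent $8/15$]{Sums of Birch--Bombieri sums and the distribution of $d_3$ beyond the exponent $8/15$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37, 11L05, 11T23}
\begin{abstract}
For every $\kappa>0$ and every prime $q\leq X^{8/15+\omega}$, we show that the ternary divisor function up to $X$ is equidistributed, with a power saving, in all but $O(X^{90\omega+\kappa})$ reduced classes modulo $q$. Apart from these few classes, this passes Sharma's exponent $8/15$. We also obtain the exponent of distribution $1/2+1/90$, with no exceptional class, for $1*\lambda_f$ to prime moduli, improving a result of Kowalski--Michel--Sawin. Both results come from cancellation among the complete sums produced by the P\'olya--Vinogradov method.
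\end{abstract}
\maketitle

\section{Introduction}
For an arithmetic function $g$ and $(a,q)=1$, let
\[
E_g(X;q,a)=\sum_{\substack{n\leq X\\ n\equiv a\,(q)}}g(n)-\frac{1}{\phi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}g(n).
\]
One would like to bound this by $X^{1-\delta}/q$, for some $\delta>0$, with $q$ as large a power of $X$ as possible. We say that $\theta$ is an \textit{exponent of distribution for $g$ to prime moduli} if such a bound holds, with $\delta=\delta(\epsilon)$, for all primes $q\leq X^{\theta-\epsilon}$ and all reduced classes $a$. For the divisor functions $d_k$ one expects $\theta=1$, while the GRH gives $\theta=1/2$.

For $d_3$, the value $1/2$ was first exceeded by Friedlander and Iwaniec \cite{FI}, who reached $1/2+1/230$. This was raised to $1/2+1/82$ by Heath-Brown \cite{HB}, to $1/2+1/46$ by Fouvry, Kowalski and Michel \cite{FKM}, and to $1/2+1/30=8/15$ by Sharma \cite{Sh}. To see why the last argument stops there, let
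\[
K(x)=\frac1q\sum_{y,z\in\Fq^\times}e\left(\frac{xy+z+\overline{yz}}{q}\right)
\]
be the normalised hyper-Kloosterman sum. When $q=X^{8/15}$, Poisson summation leaves us with smooth sums
\begin{equation}\label{tri}
\sum_{n_1\sim N_1}\sum_{n_2\sim N_2}\sum_{n_3\sim N_3}K(an_1n_2n_3),\qquad N_1N_2N_3\leq q^{9/8},
\end{equation}
which must be shown to be $O(q^{1-\delta})$. If the shortest variable $n_1$ is below $q^{1/4}$, one uses the $GL(2)$ structure of $m=n_2n_3$. Otherwise one applies Cauchy--Schwarz and Poisson summation in $m$, which is the P\'olya--Vinogradov method. This leads to the complete sums of Birch and Bombieri \cite[Appendix]{FI}, and bounding each of them optimally gives exactly $q$ at both $N_1=q^{1/4}$ and $N_1=q^{3/8}$. Sharma points out that for high prime powers these complete sums can be evaluated and then summed non-trivially. No such evaluation is available for a prime modulus.

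Averaging over all the classes $a$ allows much larger moduli, see Nguyen \cite{Ng} and Aydemir and Boran \cite{AB}, but it leaves many possible exceptions. Even the bound $\sum_a|E_{d_3}(X;q,a)|^2\ll X^{1+\epsilon}$, which follows from the GRH, permits about $q^2/X$ of them. This is $X^{1/15}$ as soon as $q$ passes $X^{8/15}$. (For $d_2$, averages over arbitrary sets of classes were studied by Kerr and Shparlinski \cite{KS}.)

In this paper we find cancellation among the Birch--Bombieri sums to a prime modulus. As a result, the exponent $8/15$ can be passed in all but an arbitrarily small power of $X$ classes.

\begin{theorem}\label{main}
For every $\kappa>0$ there is $\delta>0$ with the following property. Let $X\geq2$, $\omega\geq0$, and let $q$ be a prime with
\[
q\leq X^{8/15+\omega}.
\]
Then
\[
\Bigg|\sum_{\substack{n\leq X\\ n\equiv a\,(q)}}d_3(n)-\frac{1}{\phi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}d_3(n)\Bigg|\leq\frac{X^{1-\delta}}{q}
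\]
for all but $O_\kappa(X^{90\omega+\kappa})$ reduced classes $a$ modulo $q$.
\end{theorem}

The method also applies to $1*\lambda_f$, where $\lambda_f(n)$ are the normalised Hecke eigenvalues of a holomorphic cuspidal eigenform $f$ for $SL(2,\mathbb{Z})$. Kowalski, Michel and Sawin \cite{KMS} obtained the exponent $1/2+1/102$ to prime moduli for this function. Here we improve it in every class.

\begin{theorem}\label{cusp}
There is an absolute constant $\delta>0$ such that, for every prime $q\leq X^{1/2+1/90}$ and every $a$ coprime to $q$,
\[
E_{1*\lambda_f}(X;q,a)\ll_f X^{1-\delta}/q.
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item We have not been able to show that the exceptional set in Theorem \ref{main} is empty. Thus we fall short of raising the exponent of distribution of $d_3$ in the strict sense defined above. The reason is explained after Theorem \ref{bil}.
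\item Theorem \ref{main} is of interest for small $\omega$. We have not optimised the numerical constants in either theorem.
\end{itemize}

Both theorems rest on the following estimate. By a \textit{weight function} we mean a smooth function $V$, supported in a fixed compact subset of $\mathbb{R}_{>0}$, with $V^{(j)}\ll_j q^{j\epsilon}$ for $j\geq0$.

\begin{theorem}\label{bil}
Let $q$ be prime, $l\geq2$ an even integer, and $\A\subset\Fq^\times$ a set of $R\geq1$ elements. Let $M,N,H\geq1$ satisfy
\[
N\leq q^{1/2},\qquad H\leq\min\{q/M,\,Nq^{-1/l}\}.
\]
Then for any $\alpha_m\ll q^\epsilon$ and any weight function $W$ supported in $[1/2,2]$,
\begin{multline*}
\frac1R\sum_{a\in\A}\Big|\sum_{1\leq m\leq M}\sum_{n\geq1}\alpha_mW(n/N)K(amn)\Big|\\
\ll_{l,\epsilon}q^{\epsilon}\left(\frac{qMN}{HR^{1/2}}\right)^{1/2}+q^{1/4+\epsilon}M^{1/2}N\left(\frac{q}{N^2HR^{1/2}}\right)^{1/(4l)}.
\end{multline*}
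\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Suppose that $M\leq q$ and $MN\geq q^{1+1/l}$, and take $R=1$, $H=q/M$. The bound becomes
\[
q^\epsilon\big(MN^{1/2}+q^{1/4}M^{1/2}N(M/N^2)^{1/(4l)}\big).
\]
This is the P\'olya--Vinogradov bound with an extra factor $(M/N^2)^{1/(4l)}$ in the second term. When the three variables in \eqref{tri} have equal length we have $M=N^2$, and nothing is gained. A set of $q^\kappa$ classes restores a power saving.
\item After Poisson summation, the complete sum attached to $(n,n')$ and the frequency $h$ depends only on $(n/h,n'/h)$. The shift $n\mapsto n+hb$ therefore acts on it by a translation that is independent of $h$, and the method of Burgess \cite{Bu} applies. Shifts of this kind go back to Vinogradov and Karatsuba, and were applied directly to the original sums in \cite{FI,KMS,FKMS}. The use of an auxiliary set in Burgess's method appears in \cite{FI2}.
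\item We need square-root cancellation in a two-variable sum of products of Birch--Bombieri sums. We obtain it from a moment computation. This idea is due to Xu \cite{Xu}, and we follow its use by Fouvry, Kowalski, Michel and Sawin \cite{FKMS}.
\end{itemize}

\begin{remark}[Notation]
The letter $q$ is always a prime, which we may assume to be large. The value of $\epsilon>0$ may vary between occurrences. When $\epsilon$ occurs in both a hypothesis and a conclusion, the latter can be made arbitrarily small by taking the former small enough. The parameters $\kappa$ and $\delta$ keep their values. We put $\hat V(\xi)=\int V(x)e(-x\xi)\,dx$, and call a quantity negligible if it is $O_A(X^{-A})$ for every $A$.
\end{remark}

\section{Preliminaries}

\subsection{Summation formulae}
We write $\doteq$ for equality up to a quantity independent of $a\in\Fq^\times$. If $f$ has weight $k_f$, put $\check V(u)=2\pi i^{k_f}\int V(x)J_{k_f-1}(4\pi\sqrt{ux})\,dx$.

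\begin{lemma}\label{dual}
Let $V\in C_c^\infty(0,\infty)$ and $X_1,X_2,X_3>0$. Set
\[
D(a)=\sum_{x_1x_2x_3\equiv a\,(q)}\prod_{i=1}^3V(x_i/X_i),\qquad D_f(a)=\sum_{x_1x_2\equiv a\,(q)}\lambda_f(x_2)V(x_1/X_1)V(x_2/X_2).
\]
Then
\begin{align}
D(a)&\doteq\frac{X_1}{q}\sum_{q\nmid n}\hat V\Big(\frac{nX_1}{q}\Big)\sum_{q\nmid x_2x_3}V\Big(\frac{x_2}{X_2}\Big)V\Big(\frac{x_3}{X_3}\Big)e\Big(\frac{an\overline{x_2x_3}}{q}\Big),\label{one}\\
D(a)&\doteq\frac{X_1X_2X_3}{q^2}\sum_{n_1n_2n_3\neq0}K(an_1n_2n_3)\prod_{i=1}^3\hat V\Big(\frac{n_iX_i}{q}\Big),\label{three}\\
D_f(a)&\doteq\frac{X_1X_2}{q^2}\sum_{n\neq0}\sum_{m\geq1}\lambda_f(m)K(amn)\hat V\Big(\frac{nX_1}{q}\Big)\check V\Big(\frac{mX_2}{q^2}\Big).\label{vor}
\end{align}
\end{lemma}
\begin{proof}
Poisson summation in $x_1$ gives \eqref{one}. Poisson summation in all three variables produces the sum of $e((n_1x_1+n_2x_2+n_3x_3)/q)$ over $x_1x_2x_3=a$ in $\Fq$. This equals $qK(an_1n_2n_3)$ when $q\nmid n_1n_2n_3$. In the other case neither quantity depends on $a$, so \eqref{three} follows.

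For \eqref{vor}, apply Poisson summation in $x_1$ and discard the terms with $q\mid n$. The function $e(an\overline{x}/q)$, extended by zero at $x=0$, equals $q^{-1}\sum_{b\,(q)}S(an,-b;q)e(bx/q)$. The term $b=0$ is independent of $a$. For $b\neq0$ we use the Voronoi formula
\[
\sum_{x\geq1}\lambda_f(x)e\Big(\frac{bx}{q}\Big)V\Big(\frac{x}{X_2}\Big)=\frac{X_2}{q}\sum_{m\geq1}\lambda_f(m)e\Big(-\frac{\overline bm}{q}\Big)\check V\Big(\frac{mX_2}{q^2}\Big)
\]
and the identity $q^{-1}\sum_{b\neq0}S(an,-b;q)e(-\overline bm/q)=K(amn)$.
\end{proof}

\subsection{Known bilinear estimates}
We use three results from the literature. Throughout, $c\in\Fq^\times$.

\begin{lemma}[{Sharma \cite[Theorem 1.2 and Lemma 5.1]{Sh}}]\label{sharma}
Let $\lambda=\lambda_f$, or $\lambda(m)=\sum_{d\mid m}d^{it}$ with $t$ real and $t\ll q^\epsilon$. Let $V$ be a weight function, let $\beta_n\ll1$ be supported on $N\leq q$ consecutive integers, and put
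\[
S=\sum_n\sum_{m\geq1}\beta_n\lambda(m)K(cmn)V(m/M),\qquad \Delta=1+M/q.
\]
Then
\begin{equation}\label{pv}
S\ll q^\epsilon\big(MN^{1/2}+q^{1/4}M^{1/2}N\Delta^{1/2}\big).
\end{equation}
If $N\Delta^2\leq q^{1/2}$, we also have
\begin{equation}\label{sh}
S\ll q^\epsilon\big(q^{3/8}M^{1/2}N^{3/4}\Delta^{1/2}+q^{-1/4}MN^{3/2}\Delta+q^{3/4}N\Delta^{1/2}\big).
\end{equation}
\end{lemma}

\begin{lemma}[{Fouvry--Kowalski--Michel \cite[Theorem 1.16]{FKM2}}]\label{fkm}
For a weight function $V$ and $X_2,X_3\geq1$,
\[
\sum_{q\nmid x_2x_3}V\Big(\frac{x_2}{X_2}\Big)V\Big(\frac{x_3}{X_3}\Big)e\Big(\frac{c\,\overline{x_2x_3}}{q}\Big)\ll q^\epsilon\big(X_2X_3q^{-1/8}+(X_2X_3)^{1/2}q^{3/8}\big).
\]
\end{lemma}

\begin{lemma}[{Kowalski--Michel--Sawin \cite[Theorem 1.3]{KMS}}]\label{kms}
Let $I\subset[1,q-1]$ be an interval of length $N$, and suppose $1\leq M\leq N^2$ and $MN<q^{3/2}$. Then for $|\alpha_m|\leq1$,
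\[
\sum_{1\leq m\leq M}\sum_{n\in I}\alpha_mK(cmn)\ll q^{1/4+\epsilon}M^{5/6}N^{7/12}.
\]
\end{lemma}

\subsection{Character sum estimates}
It is essential to work over all finite extensions $k$ of $\Fq$. Write $Q=|k|$ and $\psi(x)=e(\mathrm{Tr}_{k/\Fq}(x)/q)$. For $x,\alpha\in k$ and $\beta\in k^\times$, define the real numbers
\[
\Kl(x)=Q^{-1/2}\sum_{z\in k^\times}\psi(z+x/z),\qquad
\C(\alpha,\beta)=Q^{-1/2}\sum_{t\in k\setminus\{0,1\}}\Kl\Big(\frac\alpha t\Big)\Kl\Big(\frac{\beta}{1-t}\Big).
\]
The second is the Birch--Bombieri sum. It enters through the following identity.

\begin{lemma}\label{corr}
For $k=\Fq$ and $u,v\in\Fq^\times$,
\[
\sum_{x\in\Fq}K(ux)\overline{K(vx)}e(hx/q)=\begin{cases}q\,\mathbf{1}_{u=v}-1-1/q,&h=0,\\ q^{1/2}\C(-u/h,v/h),&h\in\Fq^\times.\end{cases}
\]
\end{lemma}
\begin{proof}
We have $K(x)=q^{-1/2}\sum_{y\neq0}e(xy/q)\Kl(1/y)$. Hence the left hand side is the sum of $\Kl(1/y)\Kl(1/y')$ over non-zero $y,y'$ with $uy-vy'+h=0$. If $h\neq0$, substitute $y=-ht/u$ and $y'=h(1-t)/v$. If $h=0$, we get $\sum_{x\neq0}\Kl(ux)\Kl(vx)$. The same sum over all $x$ is $q\,\mathbf{1}_{u=v}-1$, and the term $x=0$ is $1/q$.
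\end{proof}

In the rest of this section sheaves are $\overline{\mathbb{Q}}_2$-sheaves, and we fix an isomorphism $\overline{\mathbb{Q}}_2\simeq\mathbb{C}$. We recall the properties of the Fourier transform that we need \cite[\S\S7.3--7.5]{ESDE}. Let $\mathcal{G}$ be a geometrically irreducible middle extension sheaf on $\mathbb{A}^1_k$, of weight $0$ and rank at least $2$. Its normalised Fourier transform $\widehat{\mathcal{G}}$ is a geometrically irreducible middle extension of weight $0$, with trace function
\[
t_{\widehat{\mathcal{G}}}(y)=-Q^{-1/2}\sum_{x\in k}t_{\mathcal{G}}(x)\psi(xy).
\]
It determines $\mathcal{G}$ geometrically. Its rank and Swan conductors are bounded in terms of the rank, the Swan conductors and the number of singularities of $\mathcal{G}$. If $\mathcal{G}$ is tame at $\infty$, then $\widehat{\mathcal{G}}$ is lisse on $\Gm$, tame at $0$, and of rank $\sum_{x\in\overline k}(\mathrm{Swan}_x\mathcal{G}+\mathrm{drop}_x\mathcal{G})$. If $\mathcal{G}$ is also lisse on $\Gm$, then all slopes of $\widehat{\mathcal{G}}$ at $\infty$ are less than $1$.

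\begin{lemma}\label{sheaf}
For $\beta\in k^\times$ there is a geometrically irreducible lisse sheaf $\mathcal{C}_\beta$ of weight $0$ on $\Gm$ over $k$ such that
\[
\C(\alpha,\beta)=-t_{\mathcal{C}_\beta}(\alpha)+O(Q^{-1/2})\qquad(\alpha\in k^\times).
\]
Its rank and Swan conductors are absolutely bounded, and its slopes at $\infty$ are less than $1$. Distinct $\beta$ give geometrically non-isomorphic sheaves. Moreover $\C(\alpha,\beta)\ll1$ on $k\times k^\times$.
\end{lemma}
\begin{proof}
Opening the first Kloosterman sum and putting $s=1/t$, we find for $\alpha\neq0$ that
\begin{equation}\label{twoft}
\C(\alpha,\beta)=Q^{-1}\sum_{x\neq0}\psi(\alpha x)\sum_{s\neq0,1}\psi(s/x)\Kl\Big(\frac{\beta s}{s-1}\Big).
\end{equation}
The Kloosterman sheaf on $\Gm$ with trace function $-\Kl$ is geometrically irreducible of rank $2$ and weight $0$. It is tame with drop $1$ at $0$, totally wild with Swan conductor $1$ at $\infty$, and not geometrically isomorphic to any non-trivial multiplicative translate of itself \cite[Chapters 4 and 7]{GKM}.

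Let $\mathcal{G}_0$ be the middle extension of its pullback under $s\mapsto\beta s/(s-1)$. This is unramified at $\infty$, so $\mathcal{G}_1=\widehat{\mathcal{G}_0}$ has rank $4$, is lisse on $\Gm$ and is tame at $0$. Let $\mathcal{G}_2$ be the middle extension of the pullback of $\mathcal{G}_1$ under $x\mapsto1/x$. It is lisse on $\Gm$ and tame at $\infty$. We take $\mathcal{C}_\beta$ to be the restriction of $\widehat{\mathcal{G}_2}$ to $\Gm$. The claims about its weight, irreducibility, rank and slopes follow from the facts recalled above. Each operation is invertible, so $\mathcal{C}_\beta$ determines $\mathcal{G}_0$ geometrically, and hence determines $\beta$.

Finally $t_{\mathcal{G}_0}(1)=0$, so \eqref{twoft} gives
\[
t_{\mathcal{C}_\beta}(\alpha)=-\C(\alpha,\beta)-Q^{-1}t_{\mathcal{G}_0}(0)-Q^{-1/2}t_{\mathcal{G}_2}(0)\qquad(\alpha\neq0).
\]
All the traces here are $O(1)$. The bound $\C(0,\beta)\ll1$ follows from $\Kl(0)=-Q^{-1/2}$.
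\end{proof}

\begin{lemma}\label{onevar}
Let $r\geq1$. All but $O_r(Q^r)$ of the tuples $(\alpha_j,\beta_j)_{j\leq r}\in(k\times k^\times)^r$ satisfy
\begin{equation}\label{onebound}
\sum_{b\in k}\prod_{j=1}^r\C(\alpha_j+b,\beta_j)\ll_rQ^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Partition $\{1,\dots,r\}$ into blocks $J$ according to the value $\alpha_J$ of $\alpha_j$. Let $\mathcal{T}_J$ be the pullback of $\bigotimes_{j\in J}\mathcal{C}_{\beta_j}$ under $b\mapsto\alpha_J+b$. It is lisse on $\mathbb{A}^1\setminus\{-\alpha_J\}$, geometrically semisimple, and has slopes less than $1$ at $\infty$. By Lemma \ref{sheaf}, the Euler--Poincar\'e formula and Deligne's theorem \cite{De}, the bound \eqref{onebound} holds unless $\bigotimes_J\mathcal{T}_J$ has a geometrically constant constituent.

Suppose that it has one, and fix a block $J$. Then some geometrically irreducible constituent $\mathcal{S}$ of $\mathcal{T}_J$ is dual to a constituent of $\bigotimes_{J'\neq J}\mathcal{T}_{J'}$. The latter sheaf is unramified at $-\alpha_J$, so $\mathcal{S}$ extends to a lisse sheaf on all of $\mathbb{A}^1$. Its slopes at $\infty$ are less than $1$, and therefore
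\[
\chi_c(\mathbb{A}^1_{\overline k},\mathcal{S})=\mathrm{rank}\,\mathcal{S}-\mathrm{Swan}_\infty\mathcal{S}>0.
\]
Since $H^0_c$ vanishes, $H^2_c$ does not, and so $\mathcal{S}$ is constant.

Thus, for $j\in J$, the dual of $\mathcal{C}_{\beta_j}$ is a constituent of $\bigotimes_{i\in J\setminus\{j\}}\mathcal{C}_{\beta_i}$. Once the other $\beta_i$ with $i\in J$ are chosen, Lemma \ref{sheaf} leaves $O_r(1)$ values for $\beta_j$. Counting also the $Q$ values of $\alpha_J$, there are $O_r(Q^{|J|})$ possibilities for this block. We multiply over the blocks and sum over the partitions.
\end{proof}

The next lemma is the one used in the proof of Theorem \ref{bil}. Cancellation in $\alpha$ alone would give $q^{3/2}$ in place of $q$ in its first term, which is not enough.

\begin{lemma}\label{moment}
Let $l\geq2$ be even, let $\mathscr{B}\subset\Fq$ have $B$ elements, and let $|\gamma_b|\leq1$. Then
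\[
\sum_{\alpha\in\Fq}\sum_{\beta\in\Fq^\times}\Big|\sum_{b\in\mathscr{B}}\gamma_b\C(\alpha+b,\beta)\Big|^{2l}\ll_lqB^{2l}+q^2B^l.
\]
\end{lemma}
\begin{proof}
For $\mathbf{b}\in k^{2l}$ put
\[
\Sigma(\mathbf{b};k)=\sum_{\alpha\in k}\sum_{\beta\in k^\times}\prod_{i=1}^{2l}\C(\alpha+b_i,\beta).
\]
This is real and $O_l(Q^2)$. It suffices to bound $\sum_{\mathbf{b}\in\mathscr{B}^{2l}}|\Sigma(\mathbf{b};\Fq)|$. Since $l$ is even, changing the order of summation and applying Lemma \ref{onevar} with $r=l$ gives
\begin{equation}\label{swap}
\sum_{\mathbf{b}\in k^{2l}}|\Sigma(\mathbf{b};k)|^l=\sum_{(\alpha_j,\beta_j)_{j\leq l}}\Big(\sum_{b\in k}\prod_{j=1}^l\C(\alpha_j+b,\beta_j)\Big)^{2l}\ll_lQ^{2l}\cdot Q^l+Q^l\cdot Q^{2l}\ll Q^{3l}.
\end{equation}

We convert this into a statement about dimensions, as in \cite[\S3]{Xu} and \cite{FKMS}. Opening all the sums, $Q^{3l}\Sigma(\mathbf{b};k)$ is the sum of $\psi(g)$, where
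\[
g=\sum_{i=1}^{2l}\Big(y_i+\frac{\alpha+b_i}{t_iy_i}+z_i+\frac{\beta}{(1-t_i)z_i}\Big),
\]
over all $\alpha,\beta,t_i,y_i,z_i\in k$ with $\beta\prod_it_i(1-t_i)y_iz_i\neq0$. These data are defined over $\mathbb{Z}$. Let $\pi$ be the projection to $\mathbf{b}\in\mathbb{A}^{2l}$.

The uniformity theorem of Katz and Laumon \cite{KL} (see \cite[Theorem 2.1]{FK}) provides an integer $D_0$ and a finite partition of $\mathbb{A}^{2l}_{\mathbb{Z}[1/D_0]}$ into locally closed strata, both depending only on $l$, with the following property. For $q\nmid2D_0$, the sheaves $R^i\pi_!\mathcal{L}_{\psi(g)}$ are lisse of rank $O_l(1)$ on the reduction modulo $q$ of each stratum. After refining the partition and enlarging $D_0$, the strata are smooth. Their reductions have $O_l(1)$ connected components, whose closures have degree $O_l(1)$. The lemma is trivial for the finitely many excluded primes.

Let $Z$ be such a component, of dimension $d$, with an $\Fq$-point. It is then geometrically irreducible. By the trace formula and \cite{De},
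\[
\Sigma(\mathbf{b};k)=\sum_in_it_{\mathcal{F}_i}(\mathbf{b};k)\qquad(\mathbf{b}\in Z(k)).
\]
Here the $\mathcal{F}_i$ are pairwise non-isomorphic, arithmetically irreducible lisse sheaves on $Z$, each pure of integral weight, and the $n_i$ are non-zero integers with $\sum_i|n_i|\,\mathrm{rank}\,\mathcal{F}_i\ll_l1$. We may assume the sum is not empty. If $w$ is the largest weight that occurs, then
\begin{equation}\label{pointwise}
\Sigma(\mathbf{b};\Fq)\ll_lq^{w/2}\qquad(\mathbf{b}\in Z(\Fq)).
\end{equation}

Now fix $q$ and let $n=[k:\Fq]$ tend to infinity. By Deligne's theorem,
\[
Q^{-d-w}\sum_{\mathbf{b}\in Z(k)}|\Sigma(\mathbf{b};k)|^2=\sum_{i,j}n_in_j\,\mathrm{Tr}(\mathrm{Fr}^n\mid U_{ij})+o(1),
\]
where $i,j$ run over the indices of weight $w$, and $U_{ij}$ is the space of geometric coinvariants of $\mathcal{F}_i\otimes\mathcal{F}_j^\vee$. The eigenvalues of Frobenius on $U_{ij}$ have modulus $1$. By semisimplicity and Schur's lemma, the eigenvalue $1$ occurs once if $i=j$ and does not occur otherwise. The mean value in $n$ of the right hand side is therefore $\sum_in_i^2\geq1$.

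By H\"older's inequality, $\sum_{\mathbf{b}\in Z(k)}|\Sigma(\mathbf{b};k)|^l\gg Q^{d+wl/2}$ for infinitely many $k$. Comparing with \eqref{swap}, we obtain
\[
d+wl/2\leq3l.
\]
So $d\leq3l/2$ if $w=3$, and $d\leq l$ if $w\geq4$.

A variety of dimension $d$ and degree $e$ contains at most $eB^d$ points of $\mathscr{B}^{2l}$, by the Schwartz--Zippel lemma. Using \eqref{pointwise} for $w\leq3$ and the bound $O_l(q^2)$ for $w\geq4$, we get
\[
\sum_{\mathbf{b}\in\mathscr{B}^{2l}}|\Sigma(\mathbf{b};\Fq)|\ll_lqB^{2l}+q^{3/2}B^{3l/2}+q^2B^l.
\]
The middle term is the geometric mean of the other two.
\end{proof}

\section{Proof of Theorem \ref{bil}}
Let $S$ be the left hand side in the theorem. For suitable $c_a$ of modulus $1$,
\[
S=\frac1R\sum_{1\leq m\leq M}\alpha_m\sum_{a\in\A}\sum_nc_aW(n/N)K(amn).
\]
We first record a counting estimate. Let $r(x)$ be the number of pairs $(a,n)\in\A\times[1,2N]$ with $an=x$ in $\Fq$. Since $N\leq q^{1/2}$, the divisor bound shows that $n_1n_2\equiv n_3n_4\ (q)$ has $O(q^\epsilon N^2)$ solutions with $1\leq n_i\leq2N$. The same congruence has at most $R^3$ solutions in $\A$. By orthogonality and Cauchy--Schwarz,
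\begin{equation}\label{energy}
\sum_xr(x)^2=\frac{1}{q-1}\sum_{\chi\,(q)}\Big|\sum_{a\in\A}\chi(a)\Big|^2\Big|\sum_{n\leq2N}\chi(n)\Big|^2\ll q^\epsilon R^{3/2}N.
\end{equation}

\subsection{Cauchy--Schwarz and Poisson}
Fix a Schwartz function $\Phi\geq0$ with $\Phi\geq1$ on $[0,1]$ and $\hat\Phi$ supported in $[-1,1]$. As $M\leq q/H$, we have
\begin{equation}\label{cs}
S^2\ll\frac{q^\epsilon M}{R^2}\,\Omega,\qquad\Omega=\sum_{m\in\mathbb{Z}}\Phi\Big(\frac{mH}{q}\Big)\Big|\sum_{a\in\A}\sum_nc_aW(n/N)K(amn)\Big|^2.
\end{equation}
Poisson summation in $m$ gives
\[
\Omega=\frac1H\sum_{|h|\leq H}\hat\Phi\Big(\frac hH\Big)\sum_{a,a'\in\A}\sum_{n,n'}c_a\overline{c_{a'}}\,W\Big(\frac nN\Big)\overline{W\Big(\frac{n'}{N}\Big)}\sum_{x\in\Fq}K(anx)\overline{K(a'n'x)}e\Big(\frac{hx}{q}\Big).
\]
We write $\Omega=\Omega_0+\Omega_{\neq0}$ according as $h=0$ or $h\neq0$.

\subsection{The zero frequency}
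In Lemma \ref{corr}, the constant $-1-1/q$ makes a non-positive contribution to $\Omega_0$. Hence \eqref{energy} gives
\begin{equation}\label{zero}
\Omega_0\ll\frac qH\sum_xr(x)^2\ll\frac{q^{1+\epsilon}R^{3/2}N}{H}.
\end{equation}

\subsection{Non-zero frequencies}
By Lemma \ref{corr},
\begin{equation}\label{nonzero}
\Omega_{\neq0}\ll\frac{q^{1/2}}{H}\sum_{a\in\A}T(a),\qquad T(a)=\sum_{1\leq|h|\leq H}\sum_{a'\in\A}\sum_{1\leq n'\leq2N}\Big|\sum_nW\Big(\frac nN\Big)\C\Big(-\frac{an}{h},\frac{a'n'}{h}\Big)\Big|.
\end{equation}
Fix $a$, and put $B=\lceil q^{1/l}\rceil$, so that $HB\leq2N$. Replacing $n$ by $n+hb$ and averaging over $1\leq b\leq B$, the innermost sum becomes
\[
\frac1B\sum_{|n|\leq4N}\sum_{b=1}^BW\Big(\frac{n+hb}{N}\Big)\C\Big(-\frac{an}{h}-ab,\frac{a'n'}{h}\Big).
\]
To separate $b$ from $n$ and $h$ in the weight, we use
\[
W\Big(\frac{n+hb}{N}\Big)=\int_{\mathbb{R}}\frac{N}{|h|}\hat W\Big(\frac{\xi N}{h}\Big)e\Big(\frac{\xi n}{h}\Big)e(\xi b)\,d\xi.
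\]
Uniformly for $1\leq|h|\leq H\leq N$, the integrand is $O(q^\epsilon\min\{N,|\xi|^{-1},\xi^{-2}\})$. The integral of this majorant is $O(q^\epsilon)$. Thus, for some real $\xi$,
\begin{equation}\label{shifted}
T(a)\ll\frac{q^\epsilon}{B}\sum_{\alpha\in\Fq}\sum_{\beta\in\Fq^\times}\nu(\alpha,\beta)\Big|\sum_{b=1}^Be(\xi b)\C(\alpha-ab,\beta)\Big|,
\end{equation}
where $\nu(\alpha,\beta)$ counts the $(h,n,a',n')$ in the above ranges with $\alpha=-an/h$ and $\beta=a'n'/h$ in $\Fq$.

Clearly $\sum\nu\ll HN^2R$. The sum $\sum\nu^2$ counts the solutions of
\[
n_1h_2\equiv n_2h_1\ (q),\qquad a_1'n_1'h_2\equiv a_2'n_2'h_1\ (q).
\]
Consider the first congruence. If $n_1=0$ then $n_2=0$, and there are $O(H^2)$ such solutions. If $n_1\neq0$, then $(n_1,h_2)$ leaves $O(1)$ values for the non-zero integer $n_2h_1$, because $NH\leq q$. So the first congruence has $O(q^\epsilon NH)$ solutions. For given $h_1,h_2$, the second has $\sum_xr(xh_1)r(xh_2)\leq\sum_xr(x)^2$ solutions. By \eqref{energy},
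\[
\sum\nu^2\ll q^\epsilon HN^2R^{3/2}.
\]

We apply H\"older's inequality to \eqref{shifted}, followed by Lemma \ref{moment} with $\mathscr{B}=\{-ab:1\leq b\leq B\}$. Since $B^l\geq q$, we obtain
\[
T(a)\ll\frac{q^\epsilon}{B}(HN^2R)^{1-\frac1l}(HN^2R^{3/2})^{\frac1{2l}}(qB^{2l})^{\frac1{2l}}=q^\epsilon HN^2R\Big(\frac{q}{HN^2R^{1/2}}\Big)^{\frac1{2l}}.
\]
Together with \eqref{cs}, \eqref{zero} and \eqref{nonzero}, this gives
\[
S^2\ll\frac{q^{1+\epsilon}MN}{HR^{1/2}}+q^{1/2+\epsilon}MN^2\Big(\frac{q}{HN^2R^{1/2}}\Big)^{\frac1{2l}},
\]
which is Theorem \ref{bil}.\qed

\section{The application: Proof of Theorem \ref{main}}
We may assume that $\kappa\leq1/10$. We take $\delta$ small in terms of $\kappa$, and $X$ large in terms of both. By \cite[Theorem 1.1]{Sh} there are then no exceptional classes for $q\leq X^{1/2}$, so let $q>X^{1/2}$. Define $\eta\geq1/8$ by
\[
q^\eta=\max\{q^{1/8},\,X^{15\delta}q^2/X\}.
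\]
Then
\begin{equation}\label{size}
q^{6(8\eta-1)}\leq X^{90\omega+720\delta}.
\end{equation}
If $\eta>7/48$, the left hand side exceeds $q$ and there is nothing to prove. We therefore assume
\[
1/8\leq\eta\leq7/48,
\]
which implies $q\leq X^{3/5}$. Let $\A$ be the set of classes with $|E_{d_3}(X;q,a)|>X^{1-\delta}/q$, and put $R=|\A|$. By \eqref{size}, it is enough to derive a contradiction from
\begin{equation}\label{Rbig}
R\geq q^{6(8\eta-1)+\kappa}.
\end{equation}

\subsection{Smoothing}\label{smoothing}
Replace the condition $n\leq X$ by $\rho(n/X)$, where $0\leq\rho\leq1$, $\rho(u)=1$ for $u\leq1$, $\rho(u)=0$ for $u\geq1+X^{-2\delta}$, and $\rho^{(j)}\ll_jX^{2j\delta}$. Write $n=x_1x_2x_3$, and insert in each variable a smooth dyadic partition of unity $U(x_i/X_i)$, with $U$ supported in $[1/2,2]$. Discard the boxes with $X_1X_2X_3<X^{1-2\delta}$. By the divisor bound, these steps change $E_{d_3}(X;q,a)$ by $O(X^{1-3\delta/2}/q)$.

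Next apply Mellin inversion to $\rho$ on the line $\Re s=1/\log X$. The Mellin transform has $L^1$-norm $O(\log X)$ there, and the range $|s|>X^{3\delta}$ is negligible. It follows that, for some $V(x)=U(x)x^{-s}$ with $|s|\leq X^{3\delta}$ and some box with
\[
X_1\geq X_2\geq X_3\geq1,\qquad X^{1-2\delta}\leq X_1X_2X_3\ll X,
\]
the sum $D(a)$ of Lemma \ref{dual} and its mean $D^*$ over $\Fq^\times$ satisfy
\begin{equation}\label{lower}
\frac1R\sum_{a\in\A}|D(a)-D^*|\gg\frac{X^{1-\delta}}{q(\log X)^4}.
\end{equation}
Here $V$ is a weight function with $\epsilon=O(\delta)$. We shall prove that
\begin{equation}\label{goal}
\frac1R\sum_{a\in\A}|D(a)-D^*|\ll\frac Xq\,q^{-\kappa/64+\epsilon},
\end{equation}
where $\epsilon$ tends to $0$ with $\delta$. For small $\delta$ this contradicts \eqref{lower}.

\subsection{The case $X_1\geq q^{9/10}$}
We have $(X_1/q)\sum_{n\neq0}|\hat V(nX_1/q)|\ll q^\epsilon$ and $X_2X_3\ll Xq^{-9/10}$. So \eqref{one} and Lemma \ref{fkm} give, for every $a$,
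\[
D(a)-D^*\ll q^\epsilon\big(Xq^{-41/40}+X^{1/2}q^{-3/40}\big)\ll\frac Xq\,q^\epsilon\big(q^{-1/40}+q^{\eta/2-3/40}\big)\ll\frac Xq\,q^{-1/480+\epsilon}.
\]
This implies \eqref{goal}.

\subsection{The case $X_1<q^{9/10}$}
We use \eqref{three}. The terms with some $|n_i|>X^{4\delta}q/X_i$ are negligible. For any integer $n$ the mean of $K(an)$ over $a\in\Fq^\times$ is $O(1/q)$. The mean of the right hand side of \eqref{three} is therefore $O(Xq^{\eta-2})$, which is acceptable.

We split the $n_i$ according to sign and into smooth dyadic pieces. Replacing $\A$ by $-\A$ where necessary, we are reduced to showing that
\begin{equation}\label{goal2}
S:=\frac1R\sum_{a\in\A}\Big|\sum_{n_1,n_2,n_3}K(an_1n_2n_3)\prod_{i=1}^3W_i(n_i/N_i)\Big|\ll q^{1-\kappa/64+\epsilon}.
\end{equation}
Here the $W_i$ are weight functions supported in $[1/2,2]$, and $1\leq N_i\leq2X^{4\delta}q/X_i$. Relabel the variables so that $N=N_1$ is the smallest of the $N_i$, and put $M=4N_2N_3$. By the definition of $\eta$,
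\begin{equation}\label{ranges}
MN\leq q^{1+\eta},\qquad M\leq q^{9/10+\eta},\qquad N\leq q^{(1+\eta)/3}.
\end{equation}

\subsubsection*{Case 1: $N\leq q^{1/2-2\eta-\kappa/8}$}
Insert a fixed weight function of $n_2n_3/M$ equal to $1$ on $[1/16,1]$, and apply Mellin inversion to $W_2$ and $W_3$. Since
\[
\sum_{n_2n_3=m}n_2^{-it_2}n_3^{-it_3}=m^{-it_3}\sum_{d\mid m}d^{i(t_3-t_2)},
\]
and only $t_2,t_3\ll q^\epsilon$ matter, we arrive at sums of the shape in Lemma \ref{sharma} at the cost of a factor $q^\epsilon$.

If $M\leq q$, then \eqref{sh} applies because $N\leq q^{1/4}$. It gives
\[
S\ll q^\epsilon\big(q^{3/8}(MN)^{1/2}N^{1/4}+q^{-1/4}(MN)N^{1/2}+q^{3/4}N\big)\ll q^{1-\kappa/32+\epsilon}.
\]
If $M>q$, then $N(M/q)^2\leq q^{2\eta-1/10}$ by \eqref{ranges}, and \eqref{sh} applies again. This time
\begin{align*}
S&\ll q^\epsilon\big(q^{-1/8}M^{1/4}(MN)^{3/4}+q^{-5/4}M^{1/2}(MN)^{3/2}+q^{-1/4}MN\big)\\
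&\ll q^\epsilon\big(q^{17/20+\eta}+q^{7/10+2\eta}+q^{3/4+\eta}\big)\ll q^{1-1/240+\epsilon}.
\end{align*}

\subsubsection*{Case 2: $N>q^{1/2-2\eta-\kappa/8}$}
We apply Theorem \ref{bil} with
\[
l=8,\qquad H=Nq^{-\eta},\qquad\alpha_m=\sum_{n_2n_3=m}W_2(n_2/N_2)W_3(n_3/N_3).
\]
The conditions $N\leq q^{1/2}$ and $H\leq q/M$ follow from \eqref{ranges}. We have $H\leq Nq^{-1/8}$ since $\eta\geq1/8$, and $H\geq1$ since $1/2-3\eta\geq1/16$. Hence
\begin{align*}
S^2&\ll q^\epsilon\left(\frac{q^{2+2\eta}}{NR^{1/2}}+q^{3/2+\eta}N\Big(\frac{q^{1+\eta}}{N^3R^{1/2}}\Big)^{1/16}\right)\\
&\ll q^{2+\epsilon}\left(q^{(8\eta-1)/2+\kappa/8}R^{-1/2}+q^{(8\eta-1)/6}R^{-1/32}\right).
\end{align*}
We used the lower bound for $N$ in the first term and $N\leq q^{(1+\eta)/3}$ in the second. By \eqref{Rbig}, the last line is $O(q^{2-\kappa/32+\epsilon})$.

Thus \eqref{goal2} holds in both cases. This proves \eqref{goal}, and Theorem \ref{main} follows.\qed

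\section{Proof of Theorem \ref{cusp}}
By Deligne's bound, $|(1*\lambda_f)(n)|\leq d_3(n)$. We may therefore smooth exactly as in Section \ref{smoothing}, with two variables instead of three. It then suffices to bound the right hand side of \eqref{vor} by $O(X^{1-2\delta}/q)$, uniformly in $a$, when $X^{1-2\delta}\leq X_1X_2\ll X$.

Integration by parts shows that the terms with $|n|>X^{4\delta}q/X_1$ or $m>X^{8\delta}q^2/X_2$ are negligible. If $q<X^{1/4}$ no terms remain, so assume $q\geq X^{1/4}$. The hypothesis $q\leq X^{23/45}$ means that $q^3/X\leq q^{24/23}$. After a dyadic subdivision, it is enough to show that
\[
S:=\sum_{m,n\geq1}\lambda_f(m)W_1(n/N)W_2(m/M)K(cmn)\ll q^{1-1/8000+\epsilon}
\]
whenever $c\in\Fq^\times$, $M,N\geq1$, $MN\leq q^{24/23+\epsilon}$, and $W_1,W_2$ are weight functions supported in $[1/2,2]$. We distinguish five ranges of $N$.

\subsubsection*{Case 1: $N\leq q^{1/10}$}
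Here $1+M/q\ll q^{1/23+\epsilon}$, so \eqref{sh} applies. It gives $S\ll q^{19/20}$.

\subsubsection*{Case 2: $q^{1/10}<N\leq q^{9/20}$}
Now $M\leq q$, and \eqref{pv} gives
\[
S\ll q^\epsilon\big(q^{24/23-1/20}+q^{1/4+12/23+9/40}\big)\ll q^{1-1/400}.
\]

\subsubsection*{Case 3: $q^{9/20}<N\leq q^{12/25}$}
We apply Theorem \ref{bil} with $R=1$, $l=4$, $H=Nq^{-1/4}$, and $2M$ in place of $M$. This is allowed since $2MN\leq q^{5/4}$. We obtain
\[
S^2\ll q^\epsilon\big(q^{5/4}M+q^{21/32}(MN)N^{5/8}\big)\ll q^\epsilon\big(q^{4/5+24/23}+q^{21/32+24/23+3/10}\big)\ll q^{2-1/4000+\epsilon}.
\]

\subsubsection*{Case 4: $q^{12/25}<N\leq q^{11/20}$}
Partial summation and Lemma \ref{kms} give
\[
S\ll q^{1/4+\epsilon}(MN)^{5/6}N^{-1/4}\ll q^{1/4+20/23-3/25+\epsilon}=q^{1-1/2300+\epsilon}.
\]

\subsubsection*{Case 5: $N>q^{11/20}$}
Here $q\nmid m$. The normalised Fourier transform of $K$ modulo $q$ is bounded and vanishes at $0$, so Poisson summation bounds the $n$-sum by $O(q^{1/2+\epsilon})$. Hence
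\[
S\ll Mq^{1/2+\epsilon}\ll q^{24/23-1/20+\epsilon}\ll q^{1-1/400}.
\]

These cases cover every $N$. Taking $\delta$ small enough proves Theorem \ref{cusp}.\qed

\end{document}
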